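\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\se}{\succcurlyeq}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dg}{^{\dagger}}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ac}{ac}

\title{Differential Kaplansky embeddings into generalized series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a differential-valued field of $H$-type, with constant field $C$ and value group $\Gamma$. We study when $K$ embeds in $C((\Gamma))$ so that its derivation becomes termwise differentiation. For real closed $H$-fields and for algebraically closed fields, we prove that it does whenever $K$ is $\lambda$-free. This covers all Liouville closed $H$-fields. We give a counterexample in each of the three remaining classes of $H$-fields. One is an explicit Hardy field with value group $\Q$, which refutes the differential Kaplansky embedding conjecture in the form that keeps the value group. We also prove that every $\lambda$-free field with divisible value group has an immediate newtonian extension. Hence $\omega$-freeness does not follow from the other axioms for the field of transseries.
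\end{abstract}

Keywords: generalized series field, Hardy field, strongly linear derivation, immediate extension, newtonian field.

Classification msc2020: primary 12H05, 12J10; secondary 03C60, 12J15, 26A12.

\tableofcontents

\section{Introduction}

Let $C((\Gamma))$ be the field of generalized series with coefficients in a field $C$ of characteristic zero and exponents in an ordered abelian group $\Gamma$. By Kaplansky's theorem \cite{Kap}, it contains a copy of every valued field with residue field $C$ and value group $\Gamma$, provided that enough roots can be extracted. When the valued field carries a derivation, as a Hardy field does, one wants a copy in which series are differentiated term by term. We call this a \emph{series representation} (Definition \ref{defi:rep}). Kuhlmann and Matusinski conjectured that every Hardy field has a Kaplansky embedding of this kind, and asked which valued differential fields have one \cite[Section 1]{Mat}.

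\medskip\noindent
Two earlier results each meet half of this requirement. Aschenbrenner, van den Dries and van der Hoeven embed any real closed $H$-field in $C((\Gamma))$ with some derivation, which need not commute with infinite sums (\cite{ADHmax}, \cite[Section 4]{ADHicm}). In \cite{ADHno}, they embed any Hardy field in the surreal numbers with the derivation of Berarducci and Mantova \cite{BM}. That derivation commutes with infinite sums, but the value group is enlarged. Here we keep the value group, as Kaplansky does, and we find that the conjecture is then false (Theorem \ref{theo:counter}). The main Theorem \ref{theo:main} shows that it becomes true, over any constant field, for \emph{$\lambda$-free} fields. Roughly speaking, these are the fields with asymptotic integration in which no element behaves like
\[\frac1x+\frac1{x\log x}+\frac1{x\log x\log\log x}+\cdots.\]

\medskip\noindent
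Our starting point is the paper \cite{KM} of Kuhlmann and Matusinski. Their Theorem 4.10 singles out logarithmic derivatives all of whose terms have infinite asymptotic integrals. Their Lemma 6.3 proves summability by a cancellation argument, which traps a forbidden sequence in the support of a single series. In Section \ref{sect:deriv} we combine the two ideas. It follows that \emph{any} Kaplansky embedding induces a termwise derivation, obtained by truncating logarithmic derivatives. In Section \ref{sect:main} we build an embedding that commutes with the derivation it induces.

\medskip\noindent
For this we must solve nonlinear equations, by an iteration like the iterated asymptotic integration of \cite{KM}. The theory of such equations in \cite{ADH} rests on the stronger hypothesis of $\omega$-freeness. Over $\lambda$-free fields, results in order one are due to Gehret \cite{Geh} and Ziegler Hunts \cite{ZH}. Section \ref{sect:newton} treats all orders and constructs immediate newtonian extensions (Theorem \ref{theo:newt}). Section \ref{sect:counter} contains the counterexamples. The last Section \ref{sect:H} draws the consequences for $H$-fields, among them a Liouville closed newtonian $H$-field that is not $\omega$-free. We know of no earlier example.

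\medskip\noindent
The series derivations of \cite{KM,Mat} also obey a Leibniz rule for infinite products. We do not require this rule: Theorem \ref{theo:main} does not assert it, and the counterexamples do not use it. Some fields that are not $\lambda$-free, such as $\R((x^{-1}))$, do have a series representation. We do not classify them.

\section{Preliminaries.}\label{sect:prelim}

We collect the definitions and the results of \cite{Ros,ADH} that we use. In this section, a number such as [11.7.3] refers to \cite{ADH}.

\subsection{Differential-valued fields.}

Let $K$ be a field of characteristic zero, with a derivation $\partial:a\mapsto a'$, constant field $C$, and a valuation $v$ onto $\Gamma\neq\{0\}$. Let $\OO$ be the valuation ring and $\oo$ its maximal ideal. We write $a\pe b$, $a\prec b$, $a\asymp b$ for $va\geq vb$, $va>vb$, $va=vb$, and $a\sim b$ for $a-b\prec b$. We set $a\dg:=a'/a$.

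\begin{defi}
We call $K$ \textbf{d-valued} if:
\begin{description}
\item[(DV1)] $\OO=C\oplus\oo$;
\item[(DV2)] $a\pe b\Leftrightarrow a'\pe b'$, for all nonzero $a,b\not\asymp1$;
\item[(DV3)] $1\prec a\pe b\Rightarrow a\dg\pe b\dg$.
\end{description}
An \textbf{$H$-field} is a d-valued field with an ordering for which $\OO$ is convex and $a>C$ implies $a'>0$. It is \textbf{Liouville closed} if it is real closed and each element is both a derivative and a logarithmic derivative.
\end{defi}

Our d-valued fields are those said to be of $H$-type in \cite{ADH}. Hardy fields containing $\R$ are $H$-fields. \textit{All extensions below are d-valued.}

Set $\psi(va):=v(a\dg)$ for $0\neq a\not\asymp1$, and let $\Psi$ be the image of $\psi$. An element $\phi$ is \textbf{active} if $v\phi$ is at most some element of $\Psi$, and \textbf{small} otherwise. Derivatives of elements of $\OO$ are small, so $a\dg$ is active exactly when $a\not\asymp1$. Since $(\phi_1/\phi)'\prec\phi_1$ for active $\phi_1\pe\phi$, we have
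\begin{equation}\label{eq:basic}
\phi_1\dg-\phi\dg\prec\phi\qquad\text{for active }\phi_1\pe\phi.
\end{equation}
For active $\phi$, the derivation $\delta_\phi:=\phi^{-1}\partial$ maps $\OO$ into $\oo$. The ring of operators $\OO[\delta_\phi]$ and its two-sided ideal $\oo[\delta_\phi]$ depend only on $v\phi$. \textbf{Eventually} means: for all active $\phi\pe\phi_0$, for some active $\phi_0$. An extension $L$ of $K$ is \textbf{cofinal} if $\Psi$ is cofinal in $\Psi_L$. Immediate extensions and algebraic extensions are cofinal.

The values $v(a')$ with $0\ne a\not\asymp1$ cover $\Gamma$ with at most one exception. If there is no exception, $K$ has \textbf{asymptotic integration}. If $\Psi$ has a maximum, this maximum is the exception, and $K$ is \textbf{grounded}. Any other exception is called a \textbf{gap}.

\begin{defi}
Let $K$ be ungrounded, and set $\omega(z):=-2z'-z^2$. We call $\lambda\in K$ a \textbf{$\lambda$-element} if $\lambda+\phi\dg\prec\phi$ for all active $\phi$. We call $\varpi\in K$ an \textbf{$\omega$-element} if $\varpi-\omega(-\phi\dg)\prec\phi^2$ for all active $\phi$. An ungrounded field is \textbf{$\lambda$-free} if it has no $\lambda$-element, and \textbf{$\omega$-free} if it has no $\omega$-element.
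\end{defi}

A direct computation gives
\begin{equation}\label{eq:omega}
\omega(z)-\omega(-\phi\dg)=-\phi^2(2\delta_\phi\mu+\mu^2),\qquad\text{where }\mu=(z+\phi\dg)/\phi.
\end{equation}
By (\ref{eq:basic}) and (\ref{eq:omega}), both conditions need only be tested on active elements whose values are cofinal in $\Psi$. So they are unchanged in cofinal extensions. If $\lambda$ is a $\lambda$-element, then $\omega(\lambda)$ is an $\omega$-element, and $z$ is a $\lambda$-element exactly when $\lambda-z$ is small.

\begin{description}
\item[(F1)] An $\omega$-free field is $\lambda$-free [11.7.3], and its differentially algebraic extensions are $\omega$-free [13.6.1]. A $\lambda$-free field has asymptotic integration and a $\lambda$-free algebraic closure [11.6.8]. A field with asymptotic integration that is a union of grounded subfields is $\omega$-free [11.7.15].
\item[(F2)] If $K$ is $\lambda$-free and has an $\omega$-element $\varpi$, then it has an immediate extension $K(\lambda)$ in which $\lambda$ is a $\lambda$-element and $\omega(\lambda)=\varpi$ [11.7.13].
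\item[(F3)] If $\Gamma$ is divisible and $K$ is not $\lambda$-free, then $K$ has an $\omega$-free extension $K(y_0,y_1,\ldots)$ with the $vy_n$ linearly independent over $\Q$ modulo $\Gamma$. It can be taken to be an $H$-field if $K$ is one. (As needed, one creates a gap [11.5.14], integrates it [\S10.2], and adjoins iterated logarithms [\S11.7]. For the orderings, see [\S10.5].)
\item[(F4)] A $\lambda$-free field has a spherically complete immediate extension [11.4.10]. An immediate extension of an $H$-field is an $H$-field [10.5.8].
\end{description}

\subsection{Newton degree.}

Let $P\in K\{Y\}$ be a nonzero differential polynomial. Its value is the least value of a coefficient, and $P_d$ is its homogeneous part of degree $d$. Set $P_{+a}:=P(a+Y)$, $P_{\times m}:=P(mY)$ and $P_{+a,\times m}:=P(a+mY)$. Let $P^\phi$ be $P$ rewritten in terms of $\delta_\phi$. Then $P(y)\pe P^\phi$ for active $\phi$ and all $y\pe1$, in any extension. In estimates, $m^q$ denotes any element of value $q\,vm$.

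The \textbf{Newton degree} of $P$ on the ball $B(a,m):=\{y:y-a\pe m\}$ is the eventual value of the largest $d$ with $(P^\phi_{+a,\times m})_d\asymp P^\phi_{+a,\times m}$. The ball is \textbf{good} for $P$ if this degree is $1$. An ungrounded field is \textbf{newtonian} if each $P$ has a zero in each of its good balls. We say that $P$ has \textbf{degree one at} a pseudo-Cauchy sequence $(a_\rho)$ if $B(a_\rho,a_{\rho+1}-a_\rho)$ is good for all large $\rho$.

\begin{description}
\item[(N1)] If $P$ is homogeneous of degree $d$ and $0\ne m\prec1$, then $v(P^\phi_{\times m})=v(P^\phi)+d\,vm+\epsilon$, where $n|\epsilon|<vm$ for all $n\in\mathbb N$ [6.1.3].
\item[(N2)] The value of $P^\phi_{+a,\times m}$ and the Newton degree depend only on the ball $B(a,m)$, not on $a$ and $m$. The Newton degree does not increase when the ball shrinks, and is unchanged in cofinal extensions [\S4.5, \S11.1, \S11.2].
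\item[(N3)] A newtonian field is henselian. In it, any $P$ of degree one at $(a_\rho)$ has a zero that is a pseudolimit of $(a_\rho)$ [14.1.10]. A $\lambda$-free field with no proper immediate differentially algebraic extension is newtonian [14.0.1].
\end{description}

\subsection{Immediate elements.}

Let $E$ be $\lambda$-free. An element $f$ of an extension is \textbf{immediate} over $E$ if $v(f-E)$ has no largest element. Then $f$ is a pseudolimit of a pseudo-Cauchy sequence $(a_\rho)$ in $E$ that has no pseudolimit in $E$. The \textbf{balls around $f$} are the $B(e,n)$ with $e,n\in E$ and $f-e\pe n$; we read them in any extension of $E$. An element $g$ is \textbf{equivalent} to $f$ if it lies in all of them, that is, if $v(g-e)=v(f-e)$ for all $e\in E$.

Let $Z(E,f)$ be the set of nonzero $P\in E\{Y\}$ with positive Newton degree on every ball around $f$. For nonzero $Q\notin Z(E,f)$, all sufficiently small balls $B(e,n)$ around $f$ satisfy
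\begin{equation}\label{eq:stable}
Q(y)\sim Q(e)\neq0\qquad\text{for all $y\in B(e,n)$, in any extension of $E$.}
\end{equation}
The \textbf{complexity} of $P$ is the triple consisting of its order $r$, its degree in $Y^{(r)}$ and its total degree, ordered lexicographically. An element of $Z(E,f)$ of least complexity is \textbf{minimal} for $f$.

\begin{description}
\item[(I1)] If $Z(E,f)=\emptyset$, then $E\langle f\rangle$ is an immediate extension of $E$. For each equivalent $g$, there is an isomorphism $E\langle f\rangle\to E\langle g\rangle$ over $E$ sending $f$ to $g$ [11.4.7].
\item[(I2)] A minimal $P$ has, in some extension, a zero equivalent to $f$. Any two such zeros generate immediate extensions, isomorphic over $E$ [11.4.8].
\item[(I3)] A minimal $P$ is a \emph{minimal differential polynomial} of $(a_\rho)$ over $E$: it has least complexity among those for which $P(b_\sigma)$ pseudoconverges to $0$ for some equivalent pseudo-Cauchy sequence $(b_\sigma)$ in $E$ [11.4.13]. Over an $\omega$-free field with divisible value group, a minimal differential polynomial of a pseudo-Cauchy sequence has degree one at it [14.5.1].
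\end{description}

\subsection{Generalized series fields.}

We write the elements of $C((\Gamma))$ as $\sum c_\alpha t^\alpha$, with well-ordered support. This field is spherically complete. A family of series is \textbf{summable} if the union of the supports is well-ordered and each exponent occurs in only finitely many of them. A $C$-linear map is \textbf{strongly linear} if it preserves summable families and their sums. A map $t^\alpha\mapsto u_\alpha$ extends to a strongly linear map as soon as $(u_\alpha)_{\alpha\in S}$ is summable for each well-ordered $S$.
\begin{description}
\item[(F5)] If $U$ is strongly linear and $Ut^\alpha\sim t^\alpha$ for all $\alpha$, then $U$ has a strongly linear inverse \cite[Corollary 1.4]{ADHgaps}.
\end{description}

\begin{defi}\label{defi:rep}
A \textbf{series representation} of $K$ consists of a strongly linear derivation making $C((\Gamma))$ d-valued, and a $C$-linear embedding of differential fields $\iota:K\to C((\Gamma))$ with $v(\iota a)=va$ for all $a$.
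\end{defi}

An \textbf{angular component} is a group morphism $\ac:K^*\to C^*$ such that $\ac(a)=c$ whenever $a\sim c\in C^*$. It extends uniquely to immediate extensions. One exists if $K$ is algebraically closed, since $C^*$ is then divisible. A real closed $H$-field has one that preserves signs, since $v:K^{>0}\to\Gamma$ splits. Given $\ac$, we set $\LT(a):=\ac(a)t^{va}$.

\section{Derivations defined by truncation.}\label{sect:deriv}

\textit{In this section, $K$ is d-valued and has an angular component.} For a series $s$, let $\Tr s$ be the sum of those terms whose exponent is at most some element of $\Psi$. We call $s$ small if $\Tr s=0$.

Condition (S2) below is our version of condition 2 in \cite[Theorem 4.10]{KM}. The proof adapts that of \cite[Lemma 6.3]{KM}.

\begin{propo}\label{propo:sum}
Let $G\ne\{0\}$ be a subgroup of $\Gamma$, and let $D:G\to C((G))$ be an additive map such that:
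\begin{description}
\item[(S1)] $vD(\alpha)=\psi(\alpha)$ for all $\alpha\neq0$;
\item[(S2)] $\Tr D(\alpha)=D(\alpha)$ for all $\alpha$.
\end{description}
Then $\sum c_\alpha t^\alpha\mapsto\sum c_\alpha t^\alpha D(\alpha)$ is a strongly linear derivation that makes $C((G))$ d-valued. Derivatives of series $\pe1$ are small.
\end{propo}

\begin{proof}
Suppose that $S$ is well-ordered and $(t^\alpha D(\alpha))_{\alpha\in S}$ is not summable. Then there are distinct pairs $(\alpha_n,\tau_n)$, $n\in\mathbb N$, with $\alpha_n\in S$, $\tau_n\in\Supp D(\alpha_n)$, and $\alpha_n+\tau_n$ weakly decreasing. Passing to a subsequence, we may assume that $(\alpha_n)$ is constant or strictly increasing. In both cases $(\tau_n)$ is strictly decreasing. This excludes the constant case, since $\Supp D(\alpha_0)$ is well-ordered.

Let $n\geq1$ and $\beta:=\alpha_n-\alpha_0>0$. We have $\beta+\psi(\beta)>\Psi$, so (S2) gives $\tau_0<\beta+\psi(\beta)$. Hence
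\[\tau_n\leq\tau_0-\beta<\psi(\beta)=v\bigl(D(\alpha_n)-D(\alpha_0)\bigr).\]
The term of exponent $\tau_n$ thus cancels in this difference. So every $\tau_n$ lies in $\Supp D(\alpha_0)$, a contradiction.

The Leibniz rule holds for monomials because $D$ is additive, and it extends by strong linearity. The map $\alpha\mapsto\alpha+\psi(\alpha)$ is strictly increasing, so a series of value $\alpha\neq0$ has a derivative of value $\alpha+\psi(\alpha)$. The remaining assertions follow from the same properties of $K$.
\end{proof}

Let $E$ be a differential subfield of $K$ properly containing $C$, and set $L_E:=C((\Gamma_E))$. A \textbf{pre-expansion} of $E$ is a $C$-linear field embedding $j:E\to L_E$ with $j(a)\sim\LT(a)$ for all $a\neq0$. Since $a\dg$ is small for $a\asymp1$, the formula
\[D_j(va):=\Tr j(a\dg)\]
defines an additive map satisfying (S1) and (S2). Let $\partial_j$ be the resulting derivation of $L_E$. With respect to it,
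\begin{equation}\label{eq:approx}
s\dg-j(a\dg)\ \text{ is small, whenever } s\in L_E,\ a\in E^* \text{ and } vs=va.
\end{equation}

\begin{defi}
A pre-expansion $j$ is an \textbf{expansion} if $j(a')=\partial_j j(a)$ for all $a\in E$.
\end{defi}

It suffices to check this on generators of the field $E$. If $j_1$ extends $j$, then $\partial_{j_1}$ extends $\partial_j$. Hence the union of a chain of expansions is an expansion. If $\iota$ and $j$ are pre-expansions of the same field and $\iota(a')=\partial_j\iota(a)$ for all $a$, then $D_\iota=D_j$ by (\ref{eq:approx}), so $\iota$ is an expansion.

\section{Newton's method over $\lambda$-free fields.}\label{sect:newton}

\subsection{Linear operators.}

\begin{defi}
Let $K$ be ungrounded. An operator $A\in K[\partial]$ is \textbf{regular} if for each $c\in K^*$ there is $m\in K^*$ such that, eventually, the product $c^{-1}Am$ lies in $1+\oo[\delta_\phi]$.
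\end{defi}

Viewing $A$ as a linear differential polynomial, this says that $A^\phi_{\times m}\sim cY$ eventually. The condition is unchanged if $c,m$ are replaced by $c_1\sim c$, $m_1\sim m$. So regularity passes up and down immediate extensions.

\begin{lemma}\label{lemma:sharp}
Let $K$ be $\lambda$-free, and let $\lambda$ be a $\lambda$-element of an immediate extension $N$, with $\varpi:=\omega(\lambda)\in K$. For nonzero $A=\sum a_i\partial^i\in K[\partial]$, set $A^\sharp:=\sum a_i(\partial-\lambda)^i$. There is $p\in N^*$ such that $p^{-1}A^\sharp\in1+\oo_N[\delta_\phi]$ eventually.
\end{lemma}

\begin{proof}
Define operators $T_0:=1$ and $T_{j+1}:=(\partial+j\lambda)T_j$. With $\mu:=(\lambda+\phi\dg)/\phi\prec1$, we have $(\partial+j\lambda)\phi^j=\phi^{j+1}(\delta_\phi+j\mu)$. Hence $T_j\in\phi^j\OO_N[\delta_\phi]$.

Extend $\partial$ to $K[Z]$ by $\partial Z:=-(Z^2+\varpi)/2$, so that it commutes with evaluation at $\lambda$. Write $\dot q:=dq/dZ$; then $d(\partial q)/dZ=\partial\dot q-Z\dot q$. We claim that there are $p_j\in K[Z]$, almost all zero, with
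\[A^\sharp=\sum_{j\geq0}p_j(\lambda)T_j,\qquad \dot p_j=-c_jp_{j+1},\qquad c_j:=\tfrac12(j+1)(j+2).\]
(This is the classical $\mathfrak{sl}_2$ computation behind Bol's lemma.) The claim is $K$-linear in $A$ and holds for $A=1$. If it holds for $A$, then $(\partial A)^\sharp=(\partial-\lambda)A^\sharp=\sum q_j(\lambda)T_j$, where
\[q_j:=\partial p_j-(j+1)Zp_j+p_{j-1},\qquad p_{-1}:=0.\]
Since $c_j=c_{j-1}+j+1$, we obtain
\[\dot q_j=\partial\dot p_j-(j+2)Z\dot p_j-(j+1+c_{j-1})p_j=-c_jq_{j+1}.\]
This proves the claim.

So $p_j$ is a rational multiple of $d^jp_0/dZ^j$, and $p_0\neq0$. By (F1), no root $z$ of $p_0$ is a $\lambda$-element. Thus each $\lambda-z$ is active, and eventually $\phi\prec\lambda-z$. Factoring $p_0$, we see that $p:=p_0(\lambda)\neq0$, and that eventually $\phi^jp_j(\lambda)\prec p$ for all $j\geq1$.
\end{proof}

\begin{propo}\label{propo:regular}
Over a $\lambda$-free field $K$, every nonzero operator is regular.
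\end{propo}

\begin{proof}
For $\omega$-free $K$, this is the surjectivity of the eventual valuation map of an operator \cite[14.2.7]{ADH}. Otherwise take $N=K(\lambda)$ as in (F2). Let $\tau$ be the anti-automorphism of $N[\partial]$ that fixes $N$ and sends $\partial$ to $\lambda-\partial$. With $\mu$ as above, $\tau(\delta_\phi)=\mu-\delta_\phi$. So $\tau$ preserves $\oo_N[\delta_\phi]$.

Given $A$ and $c$, write $c^{-1}A=\sum(-\partial)^ib_i$ with $b_i\in K$, and set $B:=\sum b_i\partial^i$. Then $\tau(B^\sharp)=c^{-1}A$. Take $p$ for $B$ from Lemma \ref{lemma:sharp}. Eventually $c^{-1}Ap^{-1}=\tau(p^{-1}B^\sharp)\in1+\oo_N[\delta_\phi]$, so any $m\in K$ with $m\sim p^{-1}$ will do.
\end{proof}

\subsection{Iterated approximation.}

For a given $P$, we denote by $A_a$ the linear part $(P_{+a})_1$.

\begin{lemma}\label{lemma:newton}
Let $K$ be ungrounded and $P\in K\{Y\}$.
\begin{enumerate}
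\item Suppose that $a$ lies in a good ball, $P(a)\neq0$, and $A_a$ is regular. Then there is a smallest good ball $B_a$ containing $a$. We have $P(y)\pe P(a)$ on $B_a$, and $P(b)\prec P(a)$ for some $b\in B_a$.
\item Suppose that $K$ is spherically complete. Let $B$ be the intersection of a nonempty chain of good balls. If $A_a$ is regular for all $a\in B$, then $P$ has a zero in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $m$ with $(A_a)^\phi_{\times m}\sim P(a)Y$ eventually. If $B(a,n)$ is good, then $(A_a)^\phi_{\times n}\se P(a)$ eventually, so $m\pe n$ by (N1). By (N2), the Newton degree on $B(a,m)$ is at most $1$. Therefore $P^\phi_{+a,\times m}\sim P(a)(1+Y)$ eventually. Take $B_a:=B(a,m)$ and $b:=a-m$.

2. Suppose not. Extend the chain to a maximal chain of good balls, and take $a$ in its intersection. Then $B_a$ is contained in every member of the chain, hence in $B$. With $b$ as in part 1, the good ball $B_b$ lies in $B_a$ and omits $a$. This contradicts maximality.
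\end{proof}

\subsection{Immediate newtonian extensions.}

\begin{theo}\label{theo:newt}
Every $\lambda$-free field with divisible value group has an immediate extension that is $\lambda$-free and newtonian.
\end{theo}

We deal first with linear equations. An element of a $K[\partial]$-module is \textbf{$K$-finite} if its derivatives span a finite-dimensional space over $K$. In an extension of $K$, the $K$-finite elements form a differential ring. The next proof uses K\"ahler differentials in the manner of Ax \cite{Ax}.

\begin{lemma}\label{lemma:finite}
Let $K$ be $\lambda$-free, with divisible value group and an $\omega$-element $\varpi$. In an immediate extension $N$, no quotient of $K$-finite elements is a $\lambda$-element.
\end{lemma}

\begin{proof}
Suppose that $\lambda=u/w$ is such a quotient. Scaling by an element of $K$, we may assume that $w\asymp1$.

Assume first that $\omega(\lambda)\in K$. The space of differentials $\Omega_{N/K}$ is an $N[\partial]$-module, with $\partial(a\,db)=a'\,db+a\,d(b')$. The elements $du$ and $dw$ are $K$-finite, and hence so is $w\,du-u\,dw=w^2d\lambda$. Take a nonzero $A\in K[\partial]$ that annihilates it. From $d\omega(\lambda)=0$ we get $\partial(d\lambda)=-\lambda\,d\lambda$. Therefore
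\[0=A(w^2d\lambda)=A^\sharp(w^2)\,d\lambda.\]
By (F1), $\lambda$ is transcendental over $K$, so $d\lambda\neq0$. But Lemma \ref{lemma:sharp} gives $A^\sharp(w^2)\sim pw^2\neq0$, a contradiction.

We reduce the general case to this one. We have $\omega(\lambda)-\varpi\prec\phi^2$ for all active $\phi$. By divisibility and asymptotic integration, $\omega(\lambda)-\varpi\pe(r')^2$ for some nonzero $r\prec1$ in $K$. With $\phi:=r\dg$, replace
\[\partial,\quad\lambda,\quad\varpi\qquad\text{by}\qquad\delta_\phi,\quad(\lambda+\phi\dg)/\phi,\quad(\varpi-\omega(-\phi\dg))/\phi^2.\]
The map $z\mapsto(z+\phi\dg)/\phi$ matches the $\lambda$-elements for the two derivations, and $K$-finiteness is unchanged. By (\ref{eq:omega}), we now have $r\dg=1$, $\lambda\prec1$, $\varpi\prec1$ and $\omega(\lambda)-\varpi\pe r^2$.

The set $\Delta:=\{0\}\cup\{\alpha\ne0:\psi(\alpha)>0\}$ is a convex subgroup, and $vr>\Delta$. By (\ref{eq:basic}), it contains all positive elements of $\Psi$. Coarsen $v$ by $\Delta$. The coarse valuation rings and their maximal ideals are closed under $\partial$. So the residue fields $\bar K\subseteq\bar N$ are differential fields. Both are d-valued, with constant field $C$, value group $\Delta$, and the restriction of $\psi$.

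To recognize $\lambda$-elements it suffices to use active $\phi\prec1$, and these have values in $\Delta$. So an element of the coarse valuation ring is a $\lambda$-element exactly when its residue is one. Thus $\bar K$ is $\lambda$-free, and $\bar\lambda=\bar u/\bar w$ is a $\lambda$-element with $\omega(\bar\lambda)=\bar\varpi\in\bar K$. Finally, $\bar u$ and $\bar w$ are $\bar K$-finite: divide an annihilating operator by a coefficient of least value, and take residues. The first case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:newt}]
Immediate extensions have bounded cardinality, and $\lambda$-freeness is preserved by unions of chains. So we may assume that our field $K$ has no proper immediate $\lambda$-free extension. If $K$ is $\omega$-free, it is newtonian by (F1) and (N3). Suppose it is not $\omega$-free, and let $N$ be a spherically complete immediate extension. By Lemma \ref{lemma:finite} and maximality, every $K$-finite element of $N$ lies in $K$.

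Suppose that some $P$ has no zero in one of its good balls. After an affine substitution, this ball is $\OO$. By Proposition \ref{propo:regular} and Lemma \ref{lemma:newton}, it properly contains a good ball.

\smallskip\noindent
\textit{Each good ball $B(a,m)\subseteq\OO$ with $m\prec1$ contains a good ball $B(b,m^{5/4})$.} Indeed, $B(0,m)$ is good for $P(a)+A_a$. So this polynomial has a zero $y\pe m$ in $N$, by Lemma \ref{lemma:newton}. Being $K$-finite, $y$ lies in $K$. Set $b:=a+y$. Since $\OO$ is good, eventually $(P_{+a})_d^\phi\prec A_a^\phi$ for all $d\geq2$. By (N1) and (N2), eventually
\[P(b)=\sum_{d\geq2}(P_{+a})_d(y)\prec m^{1/2}(A_a)^\phi_{\times m}\asymp m^{1/2}(A_b)^\phi_{\times m}\prec(A_b)^\phi_{\times m^{5/4}}.\]
The Newton degree on $B(b,m^{5/4})$ is thus positive, hence equal to $1$.

\smallskip
Iterate this step transfinitely. At a limit stage, if the balls obtained have a common point $a$ in $K$, continue with $B_a$. The process ends with a chain whose intersection in $K$ is empty. Take $f\in N$ in all these balls. Then $f$ is immediate over $K$, and $W:=v(f-K)$ is the initial segment of $\Gamma$ generated by the values of the radii. Because of the exponent $5/4$, the set $W$ is closed under addition. Fix a nonzero $r\prec1$ in $K$ with $vr\in W$.

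If $Z(K,f)\neq\emptyset$, replace $f$ by an equivalent zero of a minimal polynomial, using (I2). In either case $K\langle f\rangle$ is a proper immediate extension. Each of its nonzero elements is a quotient of two elements $Q(f)$ with $0\ne Q\notin Z(K,f)$. (If there is a minimal polynomial, one reduces modulo it to lower the complexity.)

Given such a $Q$, take a ball $B(e,n)$ around $f$ on which it has Newton degree $0$. As $v(r^2n)\in W$, we may choose the center so that $f-e\pe r^2n$. Then $Q(f)-Q(e)\prec rQ(e)$ by (N1). Consequently, for each nonzero $g\in K\langle f\rangle$ there is $e\in K$ with $g-e\prec rg$.

By maximality, $K\langle f\rangle$ has a $\lambda$-element $\lambda$. Apply the last statement to $g:=\lambda+\phi\dg\prec\phi$, where $\phi:=r\dg$. Then $g-e\prec r\phi=r'$ is small. So $e-\phi\dg$ is a $\lambda$-element of $K$, a contradiction.
\end{proof}

\subsection{The degree of a minimal polynomial.}

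We extend (I3) by showing that a minimal polynomial stays minimal over an $\omega$-free extension. Pynn-Coates \cite{PC} used this strategy for the algebraic closure.

\begin{propo}\label{propo:degree}
Let $E\subseteq K$ be a cofinal extension of $\lambda$-free fields, with $\Gamma_E$ divisible. Let $f\in K$ be immediate over $E$, and let $P$ be minimal for $f$. Then all sufficiently small balls around $f$ are good for $P$.
\end{propo}

\begin{proof}
By (I3), we may assume that $E$ is not $\omega$-free. Form $E(\lambda)$ by (F2), apply (F3) to it, and adjoin compatible roots of the $y_n$. We obtain an $\omega$-free field $M$ with divisible value group. It is the fraction field of the ring generated over $E[\lambda]$ by the monomials $y_0^{q_0}\cdots y_n^{q_n}$, $q_i\in\Q$. These monomials have distinct values modulo $\Gamma_E$.

Let $Q\in M\{Y\}$ be nonzero and of lower complexity than $P$. We claim that $vQ(y)$ is constant, for $y\in M$ in a sufficiently small ball around $f$.

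Suppose first that $Q=\sum Q_i\lambda^i$ with $Q_i\in E\{Y\}$. The $Q_i$ involve only differential monomials that occur in $Q$. So their nonzero $E$-linear combinations have lower complexity than $P$, and satisfy (\ref{eq:stable}). In particular, $\sum Q_i(f)Z^i\in K[Z]$ is nonzero. By (F1), (\ref{eq:basic}) and cofinality, there is an active $\phi\in E$ such that $z+\phi\dg\se\phi$ for all its roots $z$. Write $Q=\sum R_j(\lambda+\phi\dg)^j$ with $R_j\in E\{Y\}$. The bound on the roots gives $R_0(f)\neq0$ and $R_j(f)\phi^j\pe R_0(f)$. Since $\lambda+\phi\dg\prec\phi$, (\ref{eq:stable}) yields $Q(y)\sim R_0(e)$ on a small ball $B(e,n)$ around $f$. The value $vR_0(e)$ lies in $\Gamma_E$.

For general $Q$, clear denominators and collect terms according to the monomials in the $y_n$. The summands have constant values on a small ball, and these values are distinct. This proves the claim.

Let $(a_\rho)$ be a sequence in $E$ associated with $f$ as in Section \ref{sect:prelim}. By the claim and (I3), $P$ is a minimal differential polynomial of $(a_\rho)$ over $M$. So some ball $B(e,n)$ around $f$ is good for $P$ when computed in $M$. It remains to return to $E$.

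Take $n_1\prec n$ in $E$ and recenter so that $f-e\pe n_1$. Set $R:=P_{+e,\times n_1}$ and $r:=(n_1/n)^{1/2}\in E$. Since $M$ is $\lambda$-free and contains $\lambda$, it is not a cofinal extension of $E$. By (N1), there is $\chi$ active in $M$, with $v\chi>\Psi_E$, such that $R_d^\chi\prec rR_1^\chi$ for all $d\geq2$.

Let $\phi$ be active in $E$, and set $\theta:=\phi/\chi\succ1$. Then $\delta_\phi\theta\prec\theta$ by (\ref{eq:basic}). Induction on $i$ gives $\delta_\phi^i\in\OO_M[\delta_\chi]$ and $\delta_\chi^i\in\theta^i\OO_M[\delta_\phi]$. So for some $k\geq1$ independent of $\phi$, and all $d\ge2$,
\[R_d^\phi\pe\theta^kR_d^\chi\prec\theta^krR_1^\chi\pe\theta^krR_1^\phi.\]
Put $s:=r^{1/k}\in E$. If $\phi\pe s\dg$, then $\phi s\pe s'\prec\chi$, so $\theta^kr\prec1$. Thus the Newton degree of $P$ on $B(e,n_1)$, computed in $E$, is at most $1$. Since $P\in Z(E,f)$, it equals $1$ on this ball and on all smaller balls around $f$.
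\end{proof}

\section{Series representations of $\lambda$-free fields.}\label{sect:main}

\begin{theo}\label{theo:main}
Let $K$ be a $\lambda$-free d-valued field with divisible value group and an angular component. Then $K$ has a series representation $\iota:K\to C((\Gamma))$ with $\iota(a)\sim\LT(a)$ for all $a\neq0$.
\end{theo}

We must find an expansion of $K$. \textit{By Theorem \ref{theo:newt}, we may assume for the rest of this section that $K$ is also newtonian.}

Let $s\neq0$, and take $m\not\asymp1$ with $m'\sim s$. The ball $B(0,m)$ is good for $Y'-s$. If $s$ is small, then $m\prec1$ and the ball is also good for $Y'-s(1+Y)$. Hence every element of $K$ is a derivative, and every small element equals $u\dg$ for some $u\sim1$.

We use the following observation repeatedly. If the values of elements $y_i\in K$ are linearly independent modulo $\Gamma_E$, and $E((y_i)_i)$ denotes the field they generate over $E$, then any choice of series $s_i\sim\LT(y_i)$ extends a pre-expansion of $E$ to this field, by $y_i\mapsto s_i$, with leading terms preserved.

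\subsection{Adjoining iterated logarithms.}

\begin{lemma}\label{lemma:base}
Some subfield $E$, with $\Psi_E$ cofinal in $\Psi$, has an expansion.
\end{lemma}

\begin{proof}
Given $y_0\succ1$, set $g:=y_0\dg$ and choose $y_{n+1}\in K$ with $y_{n+1}'=y_n\dg$. Inductively $y_n\dg$ is active, so $y_{n+1}\succ1$. Thus the elements $y_n\dg=g/(y_1\cdots y_n)$ have strictly increasing values. In particular, the $vy_n$ are linearly independent.

To start, take $x\not\asymp1$ with $x'=1$. Let $y_0$ be whichever of $x$ and $1/x$ is $\succ1$, so that $g$ is $1/y_0$ or $-y_0$. The differential field $C(y_0,y_1,\ldots)$ is the union of the grounded fields $C(y_0,\ldots,y_n)$. Their exceptional values are the $v(y_{n+1}')$, so the union has asymptotic integration. It is $\omega$-free by (F1). The pre-expansion $j:y_n\mapsto\LT(y_n)$ is an expansion, because $j(y_n\dg)$ is a single term that is not small.

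By Zorn's lemma, take an expansion $\iota$ of a field $E$ that is maximal among expansions of $\omega$-free subfields. Suppose that $\Psi_E$ is not cofinal in $\Psi$. Choose $y_0\succ1$ with $vg>\Psi_E$, form the $y_n$ as above, and set $\lambda:=-g\dg$. By (\ref{eq:basic}), $\lambda+\phi\dg\prec\phi$ for all $\phi$ active in $E$. For each $e\in E$, there is such a $\phi$ with $e+\phi\dg\se\phi$, and then
\begin{equation}\label{eq:lambda}
\lambda-e\se\phi\succ\lambda+\phi\dg.
\end{equation}
So $\lambda$ is immediate over $E$. Moreover $Z(E,\lambda)=\emptyset$. Otherwise (I2) would give a $\lambda$-element in a differentially algebraic extension of $E$, contrary to (F1).

Identify $E$ with $\iota(E)$. By spherical completeness, some $\Lambda\in L_E$ is equivalent to $\lambda$. By (\ref{eq:lambda}), so is $\Tr\Lambda$. Using (I1), extend $\iota$ to an expansion of $E\langle\lambda\rangle$ with $\iota(\lambda)=\Tr\Lambda$.

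Consider $z=eg^k\prod y_n^{k_n}$, with $e\in E^*$ and integer exponents, almost all zero. If $k\neq0$ or $e\not\asymp1$, then $(eg^k)\dg=e\dg-k\lambda\succ g$, by (\ref{eq:lambda}) and the choice of $g$. In that case $z\dg\succ g$. Otherwise $z\dg\asymp y_n\dg$ for the least $n$ with $k_n\neq0$, if there is one. It follows that $vg,vy_0,vy_1,\ldots$ are linearly independent modulo $\Gamma_E$. It also follows that $E\langle\lambda\rangle(g,y_0,\ldots,y_n)$ is grounded, with exceptional value $v(y_{n+1}')$. As before, the union of these fields is $\omega$-free.

Extend $\iota$ to this union by $g\mapsto\LT(g)$ and $y_n\mapsto\LT(y_n)$. The images of $g\dg$ and of the $y_n\dg$ equal their own truncations, so we get an expansion. This contradicts maximality.
\end{proof}

\subsection{Extending an expansion to the whole field.}

By Zorn's lemma, the expansion of Lemma \ref{lemma:base} extends to a maximal expansion $\iota:E\to L_E$. By cofinality, $E$ and all differential fields between $E$ and $K$ are $\lambda$-free. We show that $E=K$.

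\begin{lemma}\label{lemma:best}
The group $\Gamma_E$ is divisible, and no element of $K$ is immediate over $E$.
\end{lemma}

\begin{proof}
Suppose that $\alpha\in\Gamma\setminus\Gamma_E$ and $p\alpha\in\Gamma_E$, with $p$ prime. Take $e\in E$ with $\LT(e)=t^{p\alpha}$. By henselianity, $e=y^p$ for some $y\in K$ with $\LT(y)=t^\alpha$. Send $y$ to the $p$-th root of $\iota(e)$ that is $\sim t^\alpha$. This defines a pre-expansion of $E(y)$. It is an expansion, since derivations extend uniquely to algebraic extensions. This contradicts maximality.

Suppose that $f\in K$ is immediate over $E$, and identify $E$ with $\iota(E)$. If $Z(E,f)=\emptyset$, then spherical completeness and (I1) extend $\iota$ to $E\langle f\rangle$, which is impossible. So let $P$ be minimal for $f$. By Proposition \ref{propo:degree} and (N3), we may assume that $P(f)=0$. Then $E\langle f\rangle$ is an immediate $\lambda$-free extension of $E$, and $A_f$ is regular by Proposition \ref{propo:regular}.

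Let $a\in L_E$ be equivalent to $f$. For $m,\phi\in E$, corresponding coefficients of $(A_a)^\phi_{\times m}$ and $(A_f)^\phi_{\times m}$ have the form $Q(a)$ and $Q(f)$. Here $Q$ is an $E$-linear combination of the $\partial P/\partial Y^{(i)}$, so it is zero or has lower complexity than $P$. By (\ref{eq:stable}), the two coefficients are both zero or both $\sim$ the same element of $E$. Hence $A_a$ is regular. Lemma \ref{lemma:newton} now gives a zero of $P$ in $L_E$ that is equivalent to $f$. By (I2), $\iota$ extends to $E\langle f\rangle$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:exp}
If $y\in K^*$, $b\in E$ and $y\dg-b$ is small, then $vy\in\Gamma_E$.
\end{lemma}

\begin{proof}
Suppose not. Dividing $y$ by a suitable $u\sim1$, we may assume that $y\dg=b$. Extend $\iota$ to the pre-expansion $j$ of $E(y)$ with $j(y)=\LT(y)$. The series $\iota(b)-\Tr\iota(b)$ is small. By Lemma \ref{lemma:newton}, it equals $\eta'$ for some $\eta\prec1$ in $L_E$. With respect to $\partial_j$, the series $s:=\LT(y)\sum_n\eta^n/n!$ satisfies $s\dg=\iota(b)$. So $y\mapsto s$ extends $\iota$ to an expansion of $E(y)$, a contradiction.
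\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose that $E\neq K$. By Lemma \ref{lemma:best}, each $f\in K\setminus E$ has a best approximation $b\in E$. Then $v(f-b)\notin\Gamma_E$, since $E$ and $K$ have the same residue field.

As in \cite[\S16.1]{ADH}, we build a sequence $(y_n)$ with $vy_n\notin\Gamma_E$, starting from any such $y_0$. Given $y_n$, we have $y_n\dg\notin E$ by Lemma \ref{lemma:exp}. Take a best approximation $b_n\in E$ of $y_n\dg$, and set
\[y_{n+1}:=y_n\dg-b_n.\]
By Lemma \ref{lemma:exp} again, $y_{n+1}$ is active. For $n\geq1$, choose an active $\phi\pe y_n$ in $E$. Then $y_{n+1}\pe y_n\dg-\phi\dg\prec y_n$ by (\ref{eq:basic}).

Let $z=e\prod y_i^{k_i}$ be a finite product with $e\in E^*$, and let $n$ be least with $k_n\neq0$. Then $z\dg\in E+\sum k_iy_{i+1}$, and the sum has value $vy_{n+1}\notin\Gamma_E$. So $z\dg\se y_{n+1}$ is active, and $z\not\asymp1$. Thus the $vy_n$ are linearly independent modulo $\Gamma_E$.

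Extend $\iota$ to a pre-expansion $j$ of the differential field $F:=E(y_0,y_1,\ldots)$ by $j(y_n):=\LT(y_n)$. Using $\partial_j$, define series
\[s_0:=j(y_0),\qquad s_{n+1}:=s_n\dg-\iota(b_n).\]
If $s_n\sim j(y_n)$, then $s_{n+1}-j(y_{n+1})$ is small by (\ref{eq:approx}). Since $y_{n+1}$ is active, this gives $s_{n+1}\sim j(y_{n+1})$. So $y_n\mapsto s_n$ extends $\iota$ to a second pre-expansion of $F$. By construction it carries $\partial$ to $\partial_j$, so it is an expansion. This contradicts maximality.
\end{proof}

\section{Fields without a series representation.}\label{sect:counter}

A field that is not $\lambda$-free is grounded, or has a gap, or has asymptotic integration and a $\lambda$-element. We give a counterexample of each kind. In each of them, a first-order operator misses one value. The non-surjectivity of $\partial-\lambda$ was used in \cite{ADHmax} to show that maximal immediate extensions need not be unique.

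\subsection{Three examples.}

Let $\mathbb L$ be the field of generalized series over $\R$ in the monomials $\prod_{\nu\leq\omega}\ell_\nu^{r_\nu}$ ($r_\nu\in\R$), ordered lexicographically. It is an $H$-field, with a strongly linear derivation such that $(\prod\ell_\nu^{r_\nu})\dg=\sum r_\nu\ell_\nu\dg$ and $\ell_\nu\dg=\prod_{\kappa\leq\nu}\ell_\kappa^{-1}$ \cite{DHK}. Set $x:=\ell_0$. Let $\mathfrak M$ be the group of finite products of rational powers of $\ell_1,\ell_2,\ldots$. We consider three settings:
\begin{description}
\item[a)] in the ring of smooth germs at $+\infty$, take $h:=1$, $w:=\log x$ and $F:=\R$;
\item[b)] in $\mathbb L$, take $h:=\prod_{1\leq n<\omega}\ell_n$, $w:=h\ell_\omega$, and let $F$ be the field of series with monomials in $\mathfrak Mh^\Q$;
\item[c)] in $\mathbb L$, take the same $h$ and $w$, and let $F$ be the field of series with monomials in $\mathfrak M$.
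\end{description}
Set $\delta:=x\partial$ and $A:=h\delta h^{-1}=\delta-xh\dg$. In each case $A(w)=1$ and $xh\dg\in F$. Also $x^{-\epsilon}\prec u\prec x^\epsilon$ for all real $\epsilon>0$ and all $u\in F^*\cup\{w\}$.

For real $s>0$, there is $u_s\in F$ with $(s+A)(u_s)=1$ and $u_s\sim1/s$. In a), take $u_s=1/s$. In b) and c), use (F5), since $A(\mathfrak m)\prec\mathfrak m$ for the monomials $\mathfrak m$ of $F$. With $p$ ranging over the primes, define
\[a:=\sum_p2^{-p}x^{1/p},\qquad y_k:=\sum_p2^{-p}u_{1/k+1/p}\,x^{1/k+1/p}-w\qquad(k\geq1).\]
In a), these series converge locally uniformly on $(0,\infty)$ with all their derivatives. In b) and c), they are formal sums. In all cases
\begin{equation}\label{eq:hidden}
A(y_k)=x^{1/k}a-1.
\end{equation}
So the ring $\mathcal R$ generated over $F[x^\Q]$ by the $\delta^ja$ and the $y_k$ is closed under $\partial$. The next lemma shows that $w$ never appears in a leading term.

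\begin{lemma}\label{lemma:hidden}
Each nonzero element of $\mathcal R$ is $\sim ux^q$ for some $u\in F^*$ and $q\in\Q$.
\end{lemma}

\begin{proof}
Write the element as $G(s_1,\ldots,s_r)$. Here $G$ is a nonzero polynomial over $F[x^\Q]$, and the $s_i$ are distinct members of the list $\delta^ja$, $x^{-1/k}y_k$. Up to a term $\prec1$, we have $s_i=\sum_pc_{i,p}x^{1/p}$, with $c_{i,p}\in F$ and $2^pc_{i,p}\sim g_i(1/p)$. The $g_i(T)$ are distinct functions of the form $T^j$ or $1/(T+1/k)$, so they are linearly independent on every infinite set of positive reals.

We can therefore choose primes $p_1<\cdots<p_r$ such that the matrix $(g_i(1/p_l))$ is invertible. We take them larger than $\deg G$, and larger than all denominators of exponents of $x$ in $G$. The matrix $(c_{i,p_l})$ then has an inverse with entries $\pe1$. Define $z_1,\ldots,z_r$ by
\[s_i=\sum_{p<p_r,\ p\notin\{p_1,\ldots,p_r\}}c_{i,p}x^{1/p}+\sum_lc_{i,p_l}z_l.\]
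The remainder of $s_i$ after the term of index $p_r$ is $\prec x^{1/p_r}$. Hence $z_l\sim x^{1/p_l}$.

Let $\Lambda$ be the group of rationals with denominator prime to $p_1\cdots p_r$. Substitution gives $G(s_1,\ldots,s_r)=\sum_\nu e_\nu z_1^{\nu_1}\cdots z_r^{\nu_r}$, with $0\le\nu_l<p_l$ and with $e_\nu\in F[x^\Lambda]$ not all zero. Each nonzero summand is $\sim ux^q$ with $u\in F^*$ and $q\in\Lambda+\sum_l\nu_l/p_l$. These cosets are distinct, so one summand dominates all the others.
\end{proof}

Let $K$ be the fraction field of $\mathcal R$. By the lemma, $K$ is an $H$-field with constant field $\R$ and divisible value group $\Gamma=v(F^*x^\Q)$, and $vw\notin\Gamma$. In a), it is a grounded Hardy field with $\Gamma\cong\Q$. In b) and c), we have $\Psi=\{v(\ell_n\dg):n<\omega\}$. In b), the value $v(\ell_\omega')=-v(xh)$ is a gap. In c), $K$ has asymptotic integration, as does its subfield $\R(\ell_0^\Q,\ell_1^\Q,\ldots)$ with the same value group.

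\subsection{The obstruction.}

\begin{theo}\label{theo:counter}
In each of the three settings, neither $K$ nor any immediate extension of $K$ has a series representation. In particular, there is a real closed Hardy field with value group $\Q$ and no series representation.
\end{theo}

\begin{proof}
A representation of an immediate extension restricts to one of $K$, and the real closure of $K$ is immediate. So it suffices to treat $K$. Suppose that $K$ has a series representation, and identify $K$ with its image in $L:=\R((\Gamma))$.

We first find a strongly linear operator $B$ on $L$ such that:
\begin{enumerate}
\item the map $\alpha\mapsto v(Bt^\alpha)$, defined where $Bt^\alpha\neq0$, is strictly increasing and omits the value $0$;
\item $x^{1/k}a-1\in B(L)$ for all $k$.
\end{enumerate}
In a) and b), we have $h\in K$, and we take $B:=xh\partial$. Property 1 holds by (DV2), since $-v(xh)$ is the exceptional value. By (\ref{eq:hidden}), $B(y_k/h)=x^{1/k}a-1$.

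In c), take $B:=x\partial-xh\dg$, so that property 2 is (\ref{eq:hidden}). Write $t^\alpha=f\,(1+\epsilon)$ with $f\in K$ and $\epsilon\prec1$. The element $f\dg-h\dg$ of $K$ is $\asymp\ell_n\dg$ for some $n<\omega$, whereas $(1+\epsilon)\dg$ is small. Hence $Bt^\alpha\asymp A(f)=xh(f/h)'$. Now $f/h\not\asymp1$, $f\not\asymp w$ and $A(w)=1$. So property 1 follows from (DV2) in $\mathbb L$.

Define $Ut^\beta$ to be $Bt^\alpha$ divided by its leading coefficient if $\beta=v(Bt^\alpha)$, and to be $t^\beta$ if there is no such $\alpha$. By property 1, $U$ extends to a strongly linear map with $U(1)=1$. By (F5), $U^{-1}$ is strongly linear. Let $\rho(s)$ be the constant coefficient of $U^{-1}s$. Then $\rho(1)=1$ and $\rho(Bt^\alpha)=0$ for all $\alpha$. So $\rho$ vanishes on $B(L)$, and property 2 gives
\[\rho(x^{1/k}a)=1\qquad\text{for all }k\geq1.\]

On the other hand, write $x=ct^\xi(1+\epsilon)$ with $\xi<0$ and $\epsilon\prec1$. Then $x^{1/k}$ is a real multiple of $t^{\xi/k}(1+\epsilon)^{1/k}$. The sequence $(\xi/k)_k$ is strictly increasing, and the monoid generated by $\Supp\epsilon$ is well-ordered. So the family $(x^{1/k}a)_k$ is summable, and so is its image under $U^{-1}$. Only finitely many members of that image can have a nonzero constant coefficient. This is a contradiction.
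\end{proof}

\section{Consequences for $H$-fields.}\label{sect:H}

\begin{coro}
Let $K$ be a real closed $H$-field. There is an ordered $\Q$-vector space $\Gamma^*\supseteq\Gamma$, with $\Gamma^*/\Gamma$ of at most countable dimension, such that $K$ embeds as an ordered valued differential field in an $H$-field $C((\Gamma^*))$ with strongly linear derivation. If $K$ is $\lambda$-free, and in particular if $K$ is Liouville closed, one can take $\Gamma^*=\Gamma$.
\end{coro}

\begin{proof}
Liouville closed $H$-fields are $\lambda$-free \cite[\S11.6]{ADH}. If $K$ is not $\lambda$-free, replace it by the real closure of the extension in (F3), which is $\omega$-free by (F1). Apply Theorem \ref{theo:main} with an angular component that preserves signs. Then $\iota$ preserves the ordering. Each series $s\succ1$ satisfies $s\sim\iota(f)$ and $s'\sim\iota(f')$ for some $f$, so the series field is an $H$-field.
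\end{proof}

The theory of the field of transseries is that of Liouville closed, newtonian, $\omega$-free $H$-fields with $\partial\oo\subseteq\oo$ \cite{ADH}. The axiom of $\omega$-freeness cannot be left out of this list.

\begin{coro}
There is a Liouville closed newtonian $H$-field, with $\partial\oo\subseteq\oo$, that is not $\omega$-free.
\end{coro}

\begin{proof}
By \cite[13.9.1]{ADH}, there is a $\lambda$-free $H$-field $K_0\supseteq\R(x)$, with $x\succ1$ and $x'=1$, that has an $\omega$-element $\varpi$. A Liouville closure of a $\lambda$-free $H$-field is a $\lambda$-free cofinal extension (\cite{Geh}; see \cite[\S1.3]{ADHnorm}). Starting from $K_0$, take alternately a Liouville closure and the extension given by Theorem \ref{theo:newt}. The latter is an $H$-field by (F4).

The union of this chain is Liouville closed, and is a cofinal extension of each member. By (N2) it is newtonian, and $\varpi$ remains an $\omega$-element in it. Since $1\succ x\dg$ is active, we have $\partial\oo\subseteq\oo$.
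\end{proof}

\begin{thebibliography}{ADH18b}

\bibitem[ADH05]{ADHgaps} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{Differentially algebraic gaps}, Selecta Math. \textbf{11} (2005), 247--280.

\bibitem[ADH17]{ADH} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud. 195, Princeton University Press, 2017.

\bibitem[ADH18a]{ADHmax} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{Maximal immediate extensions of valued differential fields}, Proc. London Math. Soc. \textbf{117} (2018), 376--406.

\bibitem[ADH18b]{ADHicm} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{On numbers, germs, and transseries}, Proceedings of the ICM 2018; arXiv:1711.06936.

\bibitem[ADH19]{ADHno} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{The surreal numbers as a universal $H$-field}, J. Eur. Math. Soc. \textbf{21} (2019), 1179--1199.

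\bibitem[ADH24]{ADHnorm} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{Normalizing asymptotic differential equations}, arXiv:2403.19732.

\bibitem[Ax71]{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem[BM18]{BM} A. Berarducci and V. Mantova, \emph{Surreal numbers, derivations and transseries}, J. Eur. Math. Soc. \textbf{20} (2018), 339--390.

\bibitem[DHK19]{DHK} L. van den Dries, J. van der Hoeven and E. Kaplan, \emph{Logarithmic hyperseries}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5199--5241.

\bibitem[Geh17]{Geh} A. Gehret, \emph{A tale of two Liouville closures}, Pacific J. Math. \textbf{290} (2017), 41--76.

\bibitem[Kap42]{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem[KM11]{KM} S. Kuhlmann and M. Matusinski, \emph{Hardy type derivations on fields of exponential logarithmic series}, J. Algebra \textbf{345} (2011), 171--189; numbering as in arXiv:1010.0896.

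\bibitem[Mat12]{Mat} M. Matusinski, \emph{On generalized series fields and exponential-logarithmic series fields with derivations}, arXiv:1209.4559.

\bibitem[PC19]{PC} N. Pynn-Coates, \emph{Newtonian valued differential fields with arbitrary value group}, Comm. Algebra \textbf{47} (2019); arXiv:1805.01423.

\bibitem[Ros80]{Ros} M. Rosenlicht, \emph{Differential valuations}, Pacific J. Math. \textbf{86} (1980), 301--319.

\bibitem[ZH26]{ZH} J. Ziegler Hunts, \emph{Definable eventual equalizers}, arXiv:2606.29642.

\end{thebibliography}
\end{document}
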